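\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.4in,right=1.4in,top=1in,bottom=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ham}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}

\title{Great sphere fibrations in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture going back to Gluck, Warner and Yang asserts that every smooth fibration of a round sphere by great spheres is topologically equivalent to a Hopf fibration. We prove it for all spheres of dimension less than $15$, and for great circle fibrations of all spheres of dimension at most $19$. For great circle fibrations of $S^5$ and $S^7$ we obtain a smooth equivalence, as conjectured by Yang. In every dimension, we show that a great circle fibration is topologically Hopf exactly when a certain Chern polynomial is trivial, and we derive three equations for this polynomial. We also show that for $N\geq 2$ a germ of a great $3$-sphere fibration of $S^{4N+3}$ need not extend to the whole sphere.
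\end{abstract}

\section{Introduction}

A \emph{great sphere fibration} is a smooth fiber bundle whose total space is a round sphere and whose fibers are great subspheres. Two such fibrations are \emph{topologically} (or \emph{smoothly}) \emph{equivalent} if a homeomorphism (or diffeomorphism) of the sphere carries the fibers of one to the fibers of the other. Apart from trivial cases, the dimensions must be those of the Hopf fibrations
\[S^1\to S^{2N+1}\to\CP^N,\qquad S^3\to S^{4N+3}\to\HP^N,\qquad S^7\to S^{15}\to S^8.\]
It has been conjectured since the work of Gluck, Warner and Yang \cite{GWY} that every great sphere fibration is topologically equivalent to one of these; see the introduction of \cite{CGN} and \cite[Question 1.1(a)]{Harrison2}. For great circles, Yang \cite{Yang} conjectured that the equivalence can be taken to be smooth. The geometric hypothesis is essential, since $S^7$ already carries infinitely many topologically distinct free smooth circle actions \cite{MY}.

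Both questions are settled when the base is a sphere. Gluck and Warner \cite{GW} classified the great circle fibrations of $S^3$. Gluck, Warner and Yang obtained topological equivalence for $S^3\to S^7$ and $S^7\to S^{15}$, and Grundh\"ofer and H\"ahl \cite{GH} obtained smooth equivalence there. For great circle fibrations of $S^5$, topological equivalence follows from Freedman's classification of $4$-manifolds \cite{Freedman}.

Proofs for great circles in higher dimensions were published by Sato \cite{Sato}, Yang \cite{Yang} and McKay \cite{McKay}, but each was later found to be flawed. The history is recorded in the 2016 revision of \cite{McKay} and in \cite{Harrison2}. What remains is McKay's theorem for fibrations satisfying an additional nondegeneracy hypothesis. The original motivation was the Blaschke conjecture (see \cite{McKay2}), for which a proof has recently been announced \cite{OpenAI}. That result does not classify great sphere fibrations, which need not arise from Blaschke metrics.

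Harrison \cite{Harrison} used central projection to study great circle fibrations of $S^3$. The projection turns a great sphere fibration into a fibration of Euclidean space by pairwise skew affine planes. Harrison characterizes such fibrations by two conditions: differences of fibers are nonsingular, and the distance from a fiber to the origin is a proper function on the base. We extract topological information from this distance function. It has exactly one critical point, and this determines the smooth structure of the base for $S^5$. An infinitesimal nonsingularity condition (Lemma \ref{lem:nonsing}) gives equations for characteristic classes. In low dimensions a $2$-adic argument shows that these equations have only the trivial solution, and surgery theory then produces the equivalence.

Several ingredients are due to others. The use of surgery and of the signature theorem for this problem goes back to Sato and Yang. The complex structures of Lemma \ref{lem:complex}, and for circles the submanifolds $B_v$ of Lemma \ref{lem:morse}, appear in McKay's paper, which builds on work of Reznikov. Restricting Chern classes of a homotopy $\CP^N$ by its Euler characteristic is a familiar method; see Libgober and Wood \cite{LW}.

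Section \ref{sec:results} contains the statements. Sections \ref{sec:general} and \ref{sec:circles} contain the lemmas, and Section \ref{sec:proofs} completes the proofs for great circles. Great $3$-spheres are treated in Section \ref{sec:quat}.

\section{Statement of Results}
\label{sec:results}

Consider a fibration of the unit sphere $S(V)$ of $V=\R^{r(N+1)}$ by great $(r-1)$-spheres, where $r=2$ or $4$ and $N\geq2$. Let $B$ be the base. The fiber over $b\in B$ spans an $r$-plane $E_b\subset V$, with orthogonal complement $F_b$. These planes form vector bundles $E$ and $F$ over $B$, and $E\oplus F$ is trivial. The manifold $B$ is simply connected, so we may orient $E$. By the Gysin sequence,
\[H^*(B;\Z)=\Z[u]/(u^{N+1}),\qquad u=e(E).\]

\begin{thm}
\label{thm:top}
Every great circle fibration of $S^{2N+1}$ with $N\leq 9$, and every great $3$-sphere fibration of $S^{11}$, is topologically equivalent to the Hopf fibration.
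\end{thm}

Together with \cite{GW} and \cite{GWY}, this proves the topological conjecture for every sphere of dimension less than $15$. In the first two cases beyond $S^3$ we also obtain Yang's conjecture.

\begin{thm}
\label{thm:smooth}
Every great circle fibration of $S^5$ or $S^7$ is smoothly equivalent to the Hopf fibration.
\end{thm}

For $S^5$ the base is four-dimensional, so smooth surgery is unavailable. Yang claimed this case only modulo the Poincar\'e conjecture (see \cite{McKay}).

The proof of Theorem \ref{thm:top} for circles rests on a result valid in all dimensions. Let $r=2$, regard $E$ as a complex line bundle, and put $h=-u=c_1(E^*)$. Lemma \ref{lem:complex} gives $F$ a canonical complex structure. Thus $W=E\oplus F$ is a complex vector bundle whose underlying real bundle is trivial. Write its total Chern class as $\sum c_ih^i$ with $c_i\in\Z$. We call
\[c(t)=1+c_1t+\dots+c_Nt^N\]
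the \emph{Chern polynomial} of the fibration, and we set $c_i=0$ for $i>N$.

\begin{thm}
\label{thm:chern}
The Chern polynomial of a great circle fibration of $S^{2N+1}$ satisfies $c(t)c(-t)\equiv 1 \pmod{t^{N+1}}$ and
\begin{equation}
\label{eqn:three}
c(1)=c(-1)=\pm1,\qquad c'(1)=0.
\end{equation}
The fibration is topologically equivalent to the Hopf fibration if and only if $c(t)=1$.
\end{thm}

\begin{example}
The bundle $W$ is given by a family $J_b$, $b\in B$, of complex structures on $V$. For a Hopf fibration the family is constant. Suppose more generally that one linear symplectic form on $V$ tames every $J_b$. The tamed complex structures form a contractible space, so $W$ is trivial. The fibration is then topologically Hopf, whatever the dimension.
\end{example}

Cahn, Gluck and Nuchi \cite{CGN} proved that every germ of a great circle fibration along a fiber extends to the whole sphere. Harrison \cite{Harrison2} proved the corresponding statement for nondegenerate skew fibrations of Euclidean space, with fibers of any dimension. Our computations show that it fails for great $3$-spheres.

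\begin{thm}
\label{thm:germ}
For every $N\geq2$ there is a germ of a great $3$-sphere fibration of $S^{4N+3}$ along a fiber which does not extend to a great sphere fibration of $S^{4N+3}$.
\end{thm}

We do not settle either conjecture in all dimensions. The first cases of the topological conjecture which our arguments leave undecided are $S^3\to S^{15}$ and $S^1\to S^{21}$. For Yang's conjecture the first is $S^9$.

\section{Topological properties of great sphere fibrations}
\label{sec:general}

The planes $E_{b'}$ near $E_b$ are graphs of linear maps $E_b\to F_b$. By differentiating, we regard each $X\in T_bB$ as a linear map $X:E_b\to F_b$. The first lemma is due to Gluck, Warner and Yang. It is the infinitesimal form of Harrison's kernel condition.

\begin{lem}
\label{lem:nonsing}
For each nonzero $e\in E_b$, the map $T_bB\to F_b$, $X\mapsto X(e)$, is an isomorphism.
\end{lem}

\begin{proof}
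We may assume $|e|=1$. The map $S(E)\to S(V)$, $(b,e)\mapsto e$, is a diffeomorphism. Modulo directions tangent to the fiber, its derivative is $X\mapsto X(e)$.
\end{proof}

Fix a unit vector $v\in V$, let $b_0$ be the point with $v\in E_{b_0}$, and put
\[B_v=\{b\in B: E_b\perp v\}.\]
Central projection to the tangent hyperplane of $S(V)$ at $v$ gives a skew fibration with base $B\setminus B_v$. Let $\Pi_b$ be the orthogonal projection onto $E_b$, and let $f(b)=|\Pi_bv|^2$. The affine fiber over $b$ has squared distance $1/f(b)-1$ from $v$. So $f$ is a reparametrization of Harrison's distance function which extends smoothly over $B_v$.

\begin{lem}
\label{lem:morse}
The set $B_v$ is a closed submanifold of codimension $r$ with normal bundle $E|_{B_v}$. The manifold $B$ is obtained from the disk bundle of $E|_{B_v}$ by attaching a disk along a diffeomorphism of the boundaries, and $B\setminus\{b_0\}$ deformation retracts to $B_v$. Moreover, $e(F)=\pm u^N$.
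\end{lem}

\begin{proof}
Extend each $X\in T_bB$ by zero on $F_b$. The derivative of $\Pi$ in the direction $X$ is then $X+X^*$, so
\[df(X)=2\langle X(\Pi_bv),\,v-\Pi_bv\rangle.\]
If $0<f(b)<1$, both $\Pi_bv$ and $v-\Pi_bv$ are nonzero, and $df\neq0$ by Lemma \ref{lem:nonsing}.

The section $b\mapsto v-\Pi_bv$ of $F$ vanishes only at $b_0$. Its derivative there is the isomorphism $X\mapsto -X(v)$. Hence $e(F)$ generates the top cohomology of $B$. Since $1-f$ is the squared norm of this section, $b_0$ is a nondegenerate maximum of $f$.

The section $b\mapsto\Pi_bv$ of $E$ vanishes exactly on $B_v$, where its derivative is $X\mapsto X^*v$. This is onto $E_b$, because for $e\neq0$ the number $\langle X^*v,e\rangle=\langle v,X(e)\rangle$ is nonzero for some $X$. Thus $B_v$ is a submanifold with normal bundle $E|_{B_v}$.

For small $\delta>0$, the set $\{f\leq\delta\}$ is therefore a tubular neighborhood of $B_v$, and $\{f\geq1-\delta\}$ is a disk. The gradient flow of $f$ identifies the region between them with a product.
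\end{proof}

In particular, $B_v$ is simply connected and has cohomology ring $\Z[u]/(u^N)$.

\begin{lem}
\label{lem:complex}
Pull back $E$, $F$ and $TB$ to a space over which $E$ has an oriented $2$-plane subbundle $L$, and regard $L$ as a complex line bundle. Then $F$ has a canonical complex structure $J$, and taking the complex linear part of $X|_L$ defines an isomorphism
\[TB\cong\Hom_\C(L,F).\]
For the resulting complex orientations, $X\mapsto X(e)$ preserves orientation for every nonzero $e\in L$.
\end{lem}

\begin{proof}
Let $e\in L$ be a unit vector. By Lemma \ref{lem:nonsing} there is a unique endomorphism $A$ of $F_b$ with $A(X(e))=X(ie)$ for all $X$. It has no real eigenvalue $\tau$, since $X(ie-\tau e)\neq0$ for $X\neq0$. Let $J$ act by $i$ on the generalized eigenspaces of $A$ with eigenvalues in the upper half-plane, and by $-i$ on the others. This defines a real operator which depends continuously on $A$.

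Rotating $e$ through an angle $\theta$ replaces $A$ by
\[(A\cos\theta-\sin\theta)(A\sin\theta+\cos\theta)^{-1}.\]
This M\"obius transformation preserves the upper half-plane, so $J$ does not depend on $e$.

The complex linear part of $X|_L$ sends $e$ to $\frac12(1-JA)X(e)$. Every eigenvalue of $1-JA$ has real part greater than $1$. So $1-JA$ has positive determinant, which proves both assertions.
\end{proof}

We will use the following facts from surgery theory \cite{KS,MM,Wall}. A homotopy equivalence $\varphi:B\to P$ of closed manifolds has a normal invariant $\eta:P\to G/\Top$. If $P$ is simply connected and of even dimension at least $6$, and $\eta$ is null-homotopic, then $\varphi$ is homotopic to a homeomorphism. For $n>0$ the group $\pi_n(G/\Top)$ is $\Z$, $0$, $\Z/2$, $0$ according as $n\equiv0,1,2,3\pmod 4$. The infinite cyclic groups are detected by rational Pontryagin classes. The groups $\Z/2$ are detected by the Kervaire classes $\kappa_{4j+2}\in H^{4j+2}(G/\Top;\Z/2)$.

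\begin{lem}
\label{lem:surgery}
Let $P$ be $\HP^2$, or $\CP^N$ with $N\geq3$. Suppose that $\varphi:B\to P$ preserves rational Pontryagin classes and that $\eta^*\kappa_{4j+2}=0$ for all $j$. Then $\varphi$ is homotopic to a homeomorphism.
\end{lem}

\begin{proof}
The cells of $P$ have even dimension, with at most one in each dimension. If $\eta$ is null-homotopic on one skeleton, its restriction to the next factors through an element of some $\pi_n(G/\Top)$. The class which detects this group pulls back to zero, so the element vanishes. By induction $\eta$ is null-homotopic.
\end{proof}

\section{Characteristic classes of great circle fibrations}
\label{sec:circles}

In this section $r=2$, and we apply Lemma \ref{lem:complex} with $L=E$. Thus $TB\cong E^*\otimes F$.

\begin{lem}
\label{lem:identities}
The Chern polynomial satisfies $c(t)c(-t)\equiv1\pmod{t^{N+1}}$ and the equations \eqref{eqn:three}.
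\end{lem}

\begin{proof}
The congruence holds because $W\oplus\overline W$ is the complexification of a trivial bundle. Give $B$ its complex orientation and put $\epsilon=\langle h^N,[B]\rangle=\pm1$. The total Chern class of $F$ is $c(h)/(1-h)=\sum f_jh^j$, where $f_j=c_0+\dots+c_j$. We compute three Euler numbers.

First, the section of $F$ in Lemma \ref{lem:morse} has a single zero, which is positive by Lemma \ref{lem:complex}. Hence $\epsilon f_N=1$, that is, $c(1)=\epsilon$.

Second, the top Chern number of $TB=E^*\otimes F$ is $\chi(B)=N+1$. Hence
\[\epsilon(N+1)=\sum_{j=0}^Nf_j=(N+1)c(1)-c'(1),\]
and so $c'(1)=0$.

Third, consider the bundle $\mathcal E$ over $B\times B$ with fiber $\Hom_\R(E_{b'},F_b)$ at $(b,b')$. The complex structure of $E_{b'}$ identifies this fiber with $E_{b'}^*\otimes_\C(F_b\otimes_\R\C)$. The total Chern class of $F\otimes_\R\C$ is $(1-h^2)^{-1}$. The Euler number of $\mathcal E$ is the coefficient of $h^N$ in this series, namely $\frac12(1+(-1)^N)$.

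Orthogonal projection $E_{b'}\to F_b$ is a section of $\mathcal E$ which vanishes exactly on the diagonal. Its derivative normal to the diagonal is the inclusion of $TB$ in
\[\Hom_\R(E,F)=(E^*\otimes F)\oplus(E^*\otimes\overline F).\]
By Lemma \ref{lem:complex} the cokernel is $E^*\otimes\overline F$, with its complex orientation. Perturbing the section near the diagonal by a generic section of this cokernel shows that the two bundles have the same Euler number. Therefore
\[\frac{1+(-1)^N}{2}=\epsilon\sum_{j=0}^N(-1)^jf_j=\epsilon\,\frac{c(-1)+(-1)^Nc(1)}{2},\]
and $c(-1)=\epsilon$.
\end{proof}

The classifying map of $E$ deforms into $\CP^N$. The resulting map $\varphi:B\to\CP^N$ is an isomorphism on cohomology, hence a homotopy equivalence. Let $\xi=TB-\varphi^*T\CP^N$. Stably,
\[\xi=W\otimes E^*-(N+1)E^*.\]
Write the $k$th power sum of the Chern roots $y_j$ of $W$ as $s_kh^k$, with $s_k\in\Z$ for $1\leq k\leq N$. Since $W$ is trivial as a real bundle, $s_k=0$ for even $k$. For $2m\leq N$, the $m$th power sum of the Pontryagin roots of $\xi$ is therefore
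\begin{equation}
\label{eqn:delta}
\sum_j(y_j+h)^{2m}-(N+1)h^{2m}=\delta_mh^{2m},\qquad \delta_m=\sum_{k\text{ odd}}\binom{2m}{k}s_k.
\end{equation}
Congruences below are taken in the ring of rational numbers with odd denominator.

\begin{lem}
\label{lem:mod4}
Each $c_i$ with $i\geq1$ is even, and $c_1\equiv c_3\equiv0\pmod4$.
\end{lem}

\begin{proof}
Modulo $2$ the Chern classes of $W$ are Stiefel--Whitney classes of a trivial bundle. This proves the first statement.

For $2m\leq N$, make $\varphi$ transverse to $\CP^{2m}$. The suitably oriented preimage maps to $\CP^{2m}$ by a normal map of degree one, so its signature is $1$ modulo $8$ \cite{Wall}. By the signature theorem, this signature is the coefficient of $h^{2m}$ in $(h/\tanh h)^{2m+1}\mathcal L(\xi)$, where
\[\mathcal L=1+\tfrac13p_1+\tfrac1{45}(7p_2-p_1^2)+\cdots.\]
Taking $m=1$ shows that $8$ divides $p_1(\xi)=2c_1h^2$, so $4\mid c_1$. If $N\geq4$, taking $m=2$ then shows that $8$ divides
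\[p_2(\xi)=\tfrac12(\delta_1^2-\delta_2)h^4=2(s_1^2-s_1-s_3)h^4.\]
Thus $4$ divides $s_3=c_1^3-3c_1c_2+3c_3$, and so $4\mid c_3$. If $N\leq3$, the equation $c(1)=c(-1)$ gives $c_3=-c_1$.
\end{proof}

The case $N=9$ requires one more relation, which comes from the submanifold $B_v$.

\begin{lem}
\label{lem:nine}
Suppose that $N=9$ and that $2^d$ divides $c_1,\dots,c_9$, where $d\geq1$. Then $c_5\equiv c_7\pmod{2^{d+1}}$.
\end{lem}

\begin{proof}
The manifold $B_v$ has the cohomology ring of $\CP^8$, and its stable tangent bundle is the restriction of $\xi+9E^*$. By the signature theorem, the coefficient of $h^8$ in $(h/\tanh h)^9\mathcal L(\xi)$ is $1$. We have
\begin{align*}
(h/\tanh h)^9&=1+3h^2+\tfrac{19}{5}h^4+\tfrac{818}{315}h^6+h^8+\cdots,\\
\log(x/\tanh x)&=\tfrac13x^2-\tfrac7{90}x^4+\tfrac{62}{2835}x^6-\tfrac{127}{18900}x^8+\cdots.
\end{align*}
By \eqref{eqn:delta}, $\mathcal L(\xi)=\exp R$, where
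\begin{align*}
R={}&\tfrac23s_1h^2-\tfrac{14}{45}(s_1+s_3)h^4+\tfrac{124}{2835}(3s_1+10s_3+3s_5)h^6\\
&-\tfrac{254}{4725}(s_1+7s_3+7s_5+s_7)h^8.
\end{align*}
Newton's identities give $s_k\equiv c_k\pmod{2^{d+1}}$ for odd $k$. Hence $2^{d+1}$ divides $R$. Then $2^{jd+1}$ divides $R^j/j!$ for $j\geq1$, so $\exp R\equiv1+R\pmod{2^{d+2}}$. The signature equation now reads
\[2(s_1+s_3)+2(s_1+s_3+s_5+s_7)\equiv0\pmod{2^{d+2}},\]
which is the assertion.
\end{proof}

\begin{prop}
\label{prop:trivial}
If $N\leq9$, then $c(t)=1$.
\end{prop}

\begin{proof}
The congruence $c(t)c(-t)\equiv1$ gives the following formulas, each valid when the index on the left is at most $N$:
\begin{equation}
\label{eqn:even}
\begin{aligned}
2c_2&=c_1^2, & 2c_6&=2c_1c_5+c_3^2-2c_2c_4,\\
2c_4&=2c_1c_3-c_2^2,\qquad & 2c_8&=2c_1c_7+2c_3c_5-2c_2c_6-c_4^2.
\end{aligned}
\end{equation}
By Lemma \ref{lem:mod4}, the numbers $c_2,c_4,c_6,c_8$ are divisible by $4$. So $\frac12(c(1)+c(-1))\equiv1\pmod4$, and the sign in \eqref{eqn:three} is positive. The three equations become
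\begin{align}
c_1+c_3+c_5+c_7+c_9&=0,\label{eqn:a}\\
c_2+c_4+c_6+c_8&=0,\label{eqn:b}\\
(c_3+2c_5+3c_7+4c_9)+(c_2+2c_4+3c_6+4c_8)&=0.\label{eqn:c}
\end{align}

Suppose that $c(t)\neq1$. By \eqref{eqn:even}, some $c_i$ with $i$ odd is nonzero. For odd $i$ write $c_i=2^dx_i$, where $d\geq1$ and the integers $x_i$ are not all even. By \eqref{eqn:even}, each of $c_2,c_4,c_6,c_8$ is divisible by $2^{2d-1}$. Each is also divisible by $4$, and hence by $2^{d+1}$. Equations \eqref{eqn:c} and \eqref{eqn:a} now give
\[x_7\equiv x_3,\qquad x_9\equiv x_1+x_5\pmod2.\]
If $N\leq8$, then $x_9=0$, so $x_5\equiv x_1\pmod 2$. If $N=9$, then $x_5\equiv x_7\pmod 2$ by Lemma \ref{lem:nine}. In either case $x_1$ and $x_3$ cannot both be even. Since $4$ divides $c_1$ and $c_3$, it follows that $d\geq2$.

Add the applicable formulas in \eqref{eqn:even} and use \eqref{eqn:b}. A product of two coefficients of positive even index is divisible by $2^{4d-2}$, and hence by $2^{2d+2}$. We obtain
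\[q:=\sum_{\substack{i,j\text{ odd}\\ i+j\leq N}}x_ix_j\equiv0\pmod4,\]
where the sum runs over ordered pairs.

If $N\leq6$, then $x_7=0$. So $x_3$ is even and $x_1$ is odd, which makes $q$ odd. This is a contradiction.

If $N\geq7$, then $q\equiv x_1+x_3\pmod2$, so $x_1$ and $x_3$ are both odd. Then $x_5$ and $x_7$ are odd too. For $N=7$ we get
\[q=x_1^2+x_3^2+2x_1(x_3+x_5)\equiv2\pmod4.\]
For $N=8$ or $9$ there is the additional term $2(x_1x_7+x_3x_5)$, which is divisible by $4$. Again we have a contradiction.
\end{proof}

\begin{remark}
The equations of Theorem \ref{thm:chern} do not force $c(t)=1$ in general. They are satisfied by $1+mt^j(1-t^2)^2$ for any integer $m$, whenever $j$ is odd and $N/2<j\leq N-4$. This first occurs at $N=9$, which is why Lemma \ref{lem:nine} is needed.
\end{remark}

\section{Equivalence with the Hopf fibration}
\label{sec:proofs}

Oriented circle bundles are classified, topologically and smoothly, by their Euler classes. The Euler class of a great circle fibration generates $H^2(B;\Z)$. So any homeomorphism or diffeomorphism $B\to\CP^N$ lifts to an equivalence of the same kind with the Hopf fibration.

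\begin{proof}[Proof of Theorem \ref{thm:smooth} for $S^5$]
By Lemma \ref{lem:morse}, $B_v$ is a simply connected closed surface whose normal bundle has Euler number $\pm1$. Its disk bundle is therefore diffeomorphic to the complement of an open ball in $\CP^2$. The manifold $B$ is obtained by attaching a standard $4$-disk to it along a diffeomorphism of $S^3$. By Cerf's theorem \cite{Cerf}, every diffeomorphism of $S^3$ extends over the disk. Hence $B$ is diffeomorphic to $\CP^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chern}]
The equations were proved in Lemma \ref{lem:identities}. For $N=2$, both conditions in the last statement always hold, by Proposition \ref{prop:trivial} and the preceding proof. So assume $N\geq3$.

``$\Longrightarrow$'': An equivalence induces a homeomorphism $B\to\CP^N$, which pulls back a generator of $H^2$ to $\pm h$. By Novikov's theorem on the topological invariance of rational Pontryagin classes, the Pontryagin classes of $\xi$ vanish. Then \eqref{eqn:delta} gives, inductively, $s_k=0$ for all $k<N$. Thus $c(t)=1+c_Nt^N$, and $c'(1)=0$ forces $c_N=0$.

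``$\Longleftarrow$'': If $c(t)=1$, then $\varphi$ preserves Pontryagin classes by \eqref{eqn:delta}. By Lemma \ref{lem:surgery}, it remains to show that the Kervaire classes of its normal invariant $\eta$ vanish.

Every great circle is invariant under the antipodal map. So the fibration descends to a circle bundle $S(V)/\{\pm1\}\to B$, which is the real projectivization of $E$. This bundle is the pullback under $\varphi$ of the standard circle bundle $\pi:\RP^{2N+1}\to\CP^N$. Hence $\varphi$ is covered by a homotopy equivalence
\[S(V)/\{\pm1\}\longrightarrow\RP^{2N+1}\]
with normal invariant $\eta\circ\pi$. The source is a standard real projective space, and every self-homotopy equivalence of $\RP^{2N+1}$ is homotopic to a projective linear map. Therefore $\eta\circ\pi$ is null-homotopic.

The Euler class of $\pi$ is even, so by the Gysin sequence $\pi^*$ is injective on cohomology modulo $2$. It follows that $\eta^*\kappa_{4j+2}=0$ for all $j$.
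\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top} for circles]
The case $N=1$ is in \cite{GW}. For $2\leq N\leq9$, combine Proposition \ref{prop:trivial} with Theorem \ref{thm:chern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth} for $S^7$]
We now know that $B$ is homeomorphic to $\CP^3$. The concordance classes of smooth structures on a closed smooth $6$-manifold correspond to its third cohomology group with $\Z/2$ coefficients \cite{KS}. This group vanishes for $\CP^3$, so $B$ is diffeomorphic to $\CP^3$.
\end{proof}

\section{Fibrations by great 3-spheres}
\label{sec:quat}

Now let $r=4$, and write $p(E)=1+ku+u^2$ with $k\in\Z$. Let $Z\to B$ be the bundle of oriented $2$-planes in $E$, with fiber $S^2\times S^2$. Over $Z$ we have a splitting $E=L\oplus L'$ into oriented plane bundles. Their Euler classes $\lambda$ and $\mu$ satisfy
\[\lambda\mu=u,\qquad\lambda^2+\mu^2=ku.\]
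By the Leray--Hirsch theorem, $H^*(Z;\Q)$ is free over $H^*(B;\Q)$ with basis $1,\lambda,\mu,\lambda^2$.

Lemma \ref{lem:complex} makes $F$ a complex bundle of rank $2N$ over $Z$, with $TB\cong L^*\otimes F$. Write $\gamma_i$ for its Chern classes, and let $\gamma_1=m\lambda+n\mu$. The numbers $m$ and $n$ can be read off from one fiber of $Z$. They therefore depend only on the germ of the fibration along any one great sphere.

\begin{lem}
\label{lem:pone}
We have $m=N$ and $p_1(B)=-(k+2n)u$. Moreover,
\[k^2\equiv1,\qquad Nk+2n\equiv0\pmod3.\]
\end{lem}

\begin{proof}
Since $p_1(F)=-ku$, over $Z$ we have
\[p_1(B)=p_1(F)-2\lambda\gamma_1+2N\lambda^2=-(k+2n)u+2(N-m)\lambda^2.\]
This class comes from $B$, which proves the first statement.

Let $U$ be the Thom class of $E$ modulo $3$. The Steenrod operation $P^1$ satisfies $P^1U=p_1(E)U=kuU$, and so $P^1u=ku^2$. The relation $P^1P^1=2P^2$ gives
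\[2k^2u^2U=2U^3=2u^2U.\]
As $N\geq2$, it follows that $k^2\equiv1$. Finally, $P^1$ on $H^{4N-4}(B;\Z/3)$ is multiplication by $p_1(B)$ \cite{Hirzebruch}. Applying this to $u^{N-1}$ gives $(N-1)k\equiv-(k+2n)$.
\end{proof}

\begin{lem}
\label{lem:ktwo}
If $N=2$, then $p_1(B)=p_1(E)$ and $k=\pm2$.
\end{lem}

\begin{proof}
The submanifold $B_v$ is a homotopy $4$-sphere, so $p_1(B_v)=0$ by the signature theorem. Its normal bundle is $E|_{B_v}$, and restriction to $B_v$ is injective on $H^4$. Hence $p_1(B)=p_1(E)$, which means that $n=-k$.

Put $D=k^2-4$. Then $\gamma_1=2\lambda-k\mu$ and $\gamma_1^2=D\mu^2$. From $p(F)=1-ku+(k^2-1)u^2$ we obtain
\begin{equation}
\label{eqn:pont}
\gamma_2=\tfrac12(D\mu^2+ku),\qquad \gamma_2^2-2\gamma_1\gamma_3+2\gamma_4=(k^2-1)u^2.
\end{equation}
Write $\gamma_3=u(a\lambda+b\mu)$ with $a,b\in\Q$. By Lemma \ref{lem:morse}, $\gamma_4=\epsilon u^2$ with $\epsilon=\pm1$.

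The Euler class
\[e(TB)=\gamma_4-\gamma_3\lambda+\gamma_2\lambda^2-\gamma_1\lambda^3+\lambda^4\]
comes from $B$. Using $\lambda^4=ku\lambda^2-u^2$, we find that its coefficient of $u\lambda^2$ is $k/2-a$. Hence $a=k/2$. In the basis $u^2,\,u\mu^2$ of $H^8(Z;\Q)$ we now have
\begin{align*}
\gamma_2^2&=\tfrac14(k^2-D^2)u^2+\tfrac14k(D^2+2D)u\mu^2,\\
\gamma_1\gamma_3&=(\tfrac12k^2+2b)u^2-k(1+b)u\mu^2.
\end{align*}
By Lemma \ref{lem:pone}, $k\neq0$. Comparing coefficients of $u\mu^2$ in \eqref{eqn:pont} therefore gives $b=-1-\frac18(D^2+2D)$. Comparing coefficients of $u^2$ then gives
\[D^2-3D=8(1-\epsilon).\]
For $\epsilon=-1$ this has no integer solution. For $\epsilon=1$ it gives $k^2=4$ or $k^2=7$, so $k=\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top} for $3$-spheres]
Since $H^2(B;\Z/2)=0$, the structure group of $E$ lifts to $\mathrm{Spin}(4)=S^3\times S^3$. So $E$ is associated with two principal $S^3$-bundles, whose second Chern classes are $-\frac14(p_1(E)\pm2u)$. By Lemma \ref{lem:ktwo}, one of these classes generates $H^4(B;\Z)$ and the other is zero.

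The classifying map of the first bundle deforms to a map $\varphi:B\to\HP^2$. It is an isomorphism on cohomology, hence a homotopy equivalence.

Use $\varphi$ to regard the second bundle as a bundle over $\HP^2=S^4\cup_{\nu}e^8$, where $\nu$ is the Hopf map. It is trivial on $S^4$, so it is given by a clutching map $S^7\to S^3$ on the boundary of the top cell. The group $\pi_7(S^3)=\Z/2$ is generated by the composite of $\nu$ with the generator of $\pi_4(S^3)$ \cite[Chapter V]{Toda}. So, after changing the trivialization over $S^4$, the clutching map is null-homotopic, and the second bundle is trivial. It follows that $E\cong\varphi^*E_0$, where $E_0$ is the $4$-plane bundle of the Hopf fibration.

Apply Lemma \ref{lem:ktwo} to both fibrations. This gives
\[p_1(B)=p_1(E)=\varphi^*p_1(E_0)=\varphi^*p_1(\HP^2).\]
By the signature theorem $\varphi$ also preserves $p_2$. The Kervaire classes vanish for dimensional reasons, so by Lemma \ref{lem:surgery} we may take $\varphi$ to be a homeomorphism. The isomorphism $E\cong\varphi^*E_0$ then gives an equivalence of the sphere bundles.
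\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:germ}]
Fix $0\leq j\leq N$. For $x\in\Ham^N$, consider the $4$-plane
\[E_x=\{(z,\,zx_1,\dots,zx_{N-j},\,x_{N-j+1}z,\dots,x_Nz):z\in\Ham\}\subset\Ham^{N+1}.\]
These planes smoothly fiber the part of $S^{4N+3}$ on which the first coordinate is nonzero. We compute $n$ for the germ at $x=0$, where $E=\Ham$ and $F=\Ham^N$.

Let $L\subset\Ham$ have the oriented orthonormal basis $z_1,z_2$. The complex structure of Lemma \ref{lem:complex} is left multiplication by $z_2\bar z_1$ on the first $N-j$ summands of $F$, and right multiplication by $\bar z_1z_2$ on the others. Both operators preserve the splitting $\Ham=L\oplus L'$. They agree on $L$ and are opposite on $L'$. So the first Chern class of a summand is $\lambda+\mu$ for one type and $\lambda-\mu$ for the other, and $n=\pm(N-2j)$.

If the germ extends, Lemma \ref{lem:pone} shows that $3$ divides $N-2j$ if and only if $3$ divides $N$. This fails for $j=1$ when $N\equiv0$ or $2\pmod3$, and for $j=2$ when $N\equiv1\pmod3$.
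\end{proof}

\end{document}
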